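\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title[The Kupka--Smale property for H\'enon maps]{The Kupka--Smale property for H\'enon maps with prescribed Jacobian}
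\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a polynomial $P$ of degree at least 2 and a complex number $b$ with
$\abs{b}\neq 0,1$. We prove that for all but countably many $c\in\C$, the stable and
unstable manifolds of all saddles of $(x,y)\mapsto (P(x)+c-by,x)$ are transverse. The same
holds for compositions of such maps. In particular, for every real Jacobian other than $0$
and $\pm1$, all but countably many members of the real H\'enon family are Kupka--Smale.
For $\abs{b}=1$ we obtain the corresponding result for homoclinic intersections. The
proof follows a hypothetical persistent tangency into a region where one of the saddles
has become a sink, and shows that it cannot survive the resonances of this sink. The
continuation is controlled by the Denjoy--Carleman--Ahlfors Theorem.
\end{abstract}

\maketitle

\section*{Introduction}

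A diffeomorphism is {\em Kupka--Smale} if its periodic points are hyperbolic and their
stable and unstable manifolds intersect transversally. That this property is generic is
one of the first theorems of smooth dynamics. Its proof uses perturbations with small
support, so it gives no information about a family defined by an explicit formula.

For polynomial automorphisms of $\C^2$, a Kupka--Smale theorem was obtained by
G.~Buzzard, S.~Hruska and Yu.~Ilyashenko \cite{bhi}: in the space of all automorphisms of
dynamical degree $d\geq2$, the Kupka--Smale maps form a residual set of full measure. By
Fubini's Theorem this applies to almost every line in parameter space, but it does not
apply to any line given in advance. Now the H\'enon family is traditionally studied by
fixing the Jacobian and varying the other parameter, as in the original experiments of
M.~H\'enon \cite{henon} on the maps $(x,y)\mapsto(1-ax^2+y,\,0.3\,x)$. Statements on
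homoclinic bifurcations in such a family, like those of R.~Dujardin \cite{duj}, assume that
the initial tangency is destroyed when the parameter moves. This leads to the following
problem, which to our knowledge has remained open even in degree~2.

\begin{question}
Is the Kupka--Smale property generic among H\'enon maps with a given Jacobian? In
particular, can a tangency persist over an open set of such maps?
\end{question}

In this paper we answer this question for all non-conservative Jacobians. By a
{\em H\'enon line} we mean a family $(f_c)_{c\in\C}$ of the form
\begin{equation}\label{eq:line}
f_c=h_m\circ\cdots\circ h_1,\qquad h_i(x,y)=(P_i(x)+\alpha_i c-b_iy,\ x),
\end{equation}
where the $P_i$ are polynomials of degree at least 2 and the $\alpha_i$, $b_i$ are non-zero
constants. Its members have dynamical degree $d=\prod\deg P_i$ and Jacobian
$b=\prod b_i$. According to S.~Friedland and J.~Milnor \cite{fm}, every polynomial
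automorphism of dynamical degree at least 2 is conjugate to a member of a H\'enon line.

\begin{theo}\label{theo:main}
Let $(f_c)$ be a H\'enon line with $\abs b\neq1$. Then for $c$ outside a countable subset
of $\C$, and for any two saddle periodic points $p$, $q$ of $f_c$, the manifolds $W^u(p)$
and $W^s(q)$ are transverse.
\end{theo}

\begin{coro}\label{coro:ks}
Let $(f_c)$ be a H\'enon line with $\abs b\neq1$.
\begin{enumerate}[{\rm (i)}]
\item The Kupka--Smale parameters form a residual subset of full measure in $\C$.
\item If the $P_i$, $\alpha_i$, $b_i$ are real, then $f_c$ is a Kupka--Smale
diffeomorphism of $\R^2$ for all but countably many $c\in\R$.
\end{enumerate}
\end{coro}

This covers H\'enon's own family, which for $a\neq 0$ is affinely conjugate to
$(x,y)\mapsto (x^2-a+0.3\,y,\,x)$. In the conservative case, which includes the
area-preserving H\'enon family, we obtain the homoclinic part of the statement.

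\begin{theo}\label{theo:cons}
Let $(f_c)$ be a H\'enon line with $\abs b=1$. Then for $c$ outside a countable set,
$W^u(p)$ and $W^s(q)$ are transverse whenever $p$ and $q$ belong to the same saddle cycle.
\end{theo}

We do not settle the case of two distinct cycles when $\abs b=1$ (see
Remark~\ref{rmk:cons}).

\medskip

Let us explain where the difficulty lies. For large $\abs c$ the map $f_c$ is a horseshoe
and has no tangencies. So it is natural to take a persistent tangency between $W^u(p)$
and $W^s(q)$ and to continue it analytically to large $\abs c$. The idea of a global
continuation of heteroclinic points comes from \cite{bhi}. In a one-parameter family it
works as long as both $p$ and $q$ remain saddles. If they belong to the same cycle, the
maximum principle shows that this region is unbounded, and we get Theorem~\ref{theo:cons}.
For two different cycles it does not: the region might be enclosed by curves along which
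sometimes $p$ and sometimes $q$ bifurcates, and there is no second parameter with which to
get around them.

Assume that $\abs b<1$. Our approach is to go on after $q$ has become a sink. What was the
stable eigenvalue $\mu$ of $q$ still carries an invariant entire curve, even when it has
become the eigenvalue of larger modulus, and we follow the tangency between this curve and
$W^u(p)$. A new obstruction appears only when $\mu$ itself reaches the unit circle. The
main point of the paper is that a persistent tangency prevents this from happening.

\begin{theo}\label{theo:barrier}
Let $(f_a)_{a\in\La}$ be a holomorphic family of compositions of H\'enon maps over a
connected Riemann surface, with constant Jacobian $B$, $\abs B<1$. Let $p(a)$ be a saddle
fixed point and $q(a)$ a fixed point with an eigenvalue $\mu(a)$, all depending
holomorphically on $a\in\La$. Assume that over some open subset of $\La$, $q$ is a saddle
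with stable eigenvalue $\mu$, and $W^u(p)$ has a persistent tangency with $W^s(q)$. Then
$\abs{\mu}<1$ on the whole of $\La$.
\end{theo}

Before reaching the unit circle, $\mu$ meets the {\em resonances} $\mu^k=B/\mu$, $k\geq2$,
which accumulate on it. The proof of Theorem~\ref{theo:barrier} has three steps.
\begin{itemize}
\item[-] Step 1: the square of the time spent by a connecting orbit between $p$ and $q$
has a harmonic majorant. Hence the orbit can be continued towards any given parameter, with
a bound on this time.
\item[-] Step 2: near a resonance at which $q$ is not linearizable, the invariant curve
associated with $\mu$ moves too fast to remain tangent to $W^u(p)$.
\item[-] Step 3: such non-linearizable resonances do exist.
\end{itemize}

Step 1 rests on the finite order of growth of invariant entire curves and on the
Denjoy--Carleman--Ahlfors Theorem. These tools were brought into polynomial dynamics by
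Eremenko and Levin \cite{el}; for their use in $\C^2$ see Bedford--Smillie \cite{bs6} and
Dujardin--Lyubich \cite{dl}. For a pair of saddles, the qualitative outcome of this step
(Proposition~\ref{prop:dense}) is a variant of the continuation theorem of \cite{bhi}.
What we need in addition is the quantitative bound, and its validity near a resonance.
Step 3 is an instance of a principle known for unfoldings of saddle-nodes of vector fields
(see Rousseau \cite{rousseau}): a divergent center manifold forces nearby resonant nodes to
be non-linearizable. For H\'enon maps the divergence at a semi-parabolic point goes back to
Bedford, Smillie and Ueda \cite{bsu}. We give a direct argument, which uses potential
theory in the parameter in the spirit of P\'erez-Marco \cite{pm}, and an observation of
Ushiki \cite{ushiki} on entire invariant curves.

\medskip

The paper is organized as follows. In \S\ref{sec:prel} we introduce the invariant curves
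and the curve parameterizing their intersections. Step 1 is carried out in
\S\ref{sec:cont}. Steps 2 and 3, and the proof of Theorem~\ref{theo:barrier}, are in
\S\ref{sec:res}. The results on H\'enon lines are deduced in \S\ref{sec:proof}, where we
also give two consequences for homoclinic bifurcations.

We write $\D$ for the unit disk and use the maximum norm on $\C^2$. The letters $C$ and
$\kappa$ denote positive constants, respectively large and small, whose values may change
from one occurrence to the next.

\section{Preliminaries}\label{sec:prel}

\subsection{Green functions}\label{subs:green}
We refer to \cite{fm,bs1} for the following facts. Let $f$ be a composition of H\'enon
maps of degree $d\geq2$, and let $K^\pm$ be the sets of points with bounded
forward/backward orbit. The Green functions
$$G^\pm=\lim_{n\to\infty} d^{-n}\log^+\norm{f^{\pm n}}$$
are continuous, non-negative and plurisubharmonic. They vanish exactly on $K^\pm$ and
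satisfy $G^\pm\circ f^{\pm1}=d\,G^\pm$. The set $K=K^+\cap K^-$ is compact; in particular
$f$ has finitely many periodic points of each period.

In a holomorphic family $(f_a)$ the degrees of the factors are always assumed to be
constant. Then $G^\pm_a(z)$ is continuous in $(a,z)$, and $K_a$ is locally uniformly
bounded.

\subsection{Eigencurves}
Let $q$ be a fixed point of $f$ with eigenvalues $\mu$, $\mu'$, where $\abs\mu\neq1$, and
let $e$ be an eigenvector for $\mu$. We say that $\mu$ is {\em resonant} if $\mu^k=\mu'$
for some $k\geq2$. This cannot happen at a saddle. If $\mu$ is not resonant, the number
\begin{equation}\label{eq:eta}
\eta=\min\Big(1,\ \inf_{n\geq2}\norm{(\mu^n-Df_q)^{-1}}^{-1}\Big)
\end{equation}
is positive. We recall Poincar\'e's construction, together with an estimate.

\begin{lem}\label{lem:poincare}
If $\mu$ is not resonant, there is a unique entire map $\psi:\C\to\C^2$ such that
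$$\psi(0)=q,\qquad \psi'(0)=e,\qquad f(\psi(t))=\psi(\mu t).$$
It is an injective immersion and depends holomorphically on parameters. Moreover
\begin{equation}\label{eq:size}
\norm{\psi(t)-q-te}\leq r/10\quad\text{for }\abs t\leq r:=\kappa\eta,
\end{equation}
where $\kappa\in(0,1)$ depends only on $d$ and on bounds for $e$ and for the Taylor
coefficients of $f$ at $q$.
\end{lem}

\begin{proof}
Write $f(q+z)=q+Df_q\,z+Q(z)$ and $\psi(t)=q+te+g(t)$, with $g=\sum_{n\geq2}g_nt^n$. The
functional equation becomes
$$\sum_{n\geq2}(\mu^n-Df_q)g_nt^n=Q(te+g),$$
which determines the $g_n$ recursively. For the norm $\sum\norm{g_n}r^n$, the operator on
the left has an inverse of norm at most $1/\eta$. On the ball of radius $r/10$, the right
hand side is bounded by $Cr^2$ and is $Cr$-Lipschitz in $g$. So for $r=\kappa\eta$ with
$\kappa$ small, the Contraction Principle gives \eqref{eq:size}. In a family of
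non-resonant eigenvalues $\eta$ is locally bounded from below, whence the holomorphic
dependence. Finally $\psi$ is an injective immersion near $0$, and since $f$ is an
automorphism the functional equation extends it to an injective immersion of $\C$.
\end{proof}

We call $\psi$ the {\em eigencurve} of $\mu$. At a saddle the two eigencurves parameterize
the stable and unstable manifolds. If $\abs\mu<1$ then $\psi(\C)\subset K^+$, so
$G^-\circ\psi\not\equiv0$ by Liouville's Theorem. Likewise $G^+\circ\psi\not\equiv0$ if
$\abs\mu>1$. The next lemma is essentially Ushiki's argument \cite{ushiki}.

\begin{lem}\label{lem:maximal}
Let $\psi:\C\to\C^2$ be an injective holomorphic immersion, and $\chi:\Sigma\to\C^2$ a
holomorphic immersion of a connected Riemann surface. If $\psi$ and $\chi$ parameterize a
common germ of curve, then $\chi(\Sigma)\subset\psi(\C)$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the set of germs of smooth complex curves in $\C^2$, a basis of open
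sets being given by the sets of germs of a fixed embedded disk. By the identity principle
$\mathcal G$ is Hausdorff, so its components are Riemann surfaces. They are immersed in
$\C^2$, hence not compact. The maps $\psi$ and $\chi$ lift to the same component
$\mathcal G_0$. Since $\mathcal G_0$ receives an injective holomorphic map from $\C$, it is
isomorphic to $\C$ or $\C^*$. Injective entire functions are affine, so the lift of $\psi$
is onto $\mathcal G_0$.
\end{proof}

\subsection{The curve of connections}\label{subs:connections}
Let $(f_a)$ be a holomorphic family over a non-compact connected Riemann surface $\La$.
Suppose that we are given fixed points $p(a)$, $q(a)$, an eigenvalue $\la(a)$ at $p(a)$ and
an eigenvalue $\mu(a)$ at $q(a)$, all holomorphic in $a$. Holomorphic line bundles on
$\La$ being trivial, we can choose nowhere vanishing holomorphic eigenvectors for $\la$ and
$\mu$.

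A connected open set $U\subset\La$ is {\em regular} if $\abs\la>1>\abs\mu$ on $U$ and
neither eigenvalue is resonant there. We denote by $\varphi_a$ and $\psi_a$ the eigencurves
of $\la(a)$ and $\mu(a)$, and put
$$H_U=\set{(a,s,t)\in U\times\C^*\times\C^*:\ \varphi_a(s)=\psi_a(t)}.$$
For $(a,s,t)\in H_U$, the point $\varphi_a(s)$ belongs to $K_a$. The fibers of $H_U\to U$
are discrete: otherwise Lemma~\ref{lem:maximal} would give
$\varphi_a(\C)\subset\psi_a(\C)$, so $\varphi_a(\C)$ would lie in the compact set $K_a$.
Being defined by two equations, $H_U$ is therefore an analytic set of pure dimension 1.

A {\em branch} over $U$ is the normalization $R$ of an irreducible component of $H_U$. It
is a connected Riemann surface with holomorphic functions $a$, $s$, $t$, such that $a$ is
non-constant and the map $(a,s,t):R\to U\times\C^*\times\C^*$ is proper. The branch is
{\em tangential} if
$$\det(\varphi_a'(s),\psi_a'(t))\equiv0\ \text{ on }R.$$
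By a {\em persistent tangency} we mean a tangential branch. If $U\subset U'$ are regular,
a tangential branch over $U$ is contained in a branch over $U'$, which is tangential by the
identity principle.

\section{Continuation of connections}\label{sec:cont}

The projection $a:R\to U$ need not be proper, because $s$ and $t$ may tend to $0$ or
$\infty$. In this section we bound the rate at which this can happen.

\subsection{A harmonic majorant}
We use the subharmonic version of the Denjoy--Carleman--Ahlfors Theorem
\cite[Chap.~8]{hayman}: {\em if $u\geq0$ is a continuous subharmonic function on $\C$ with
$u(s)=O(\abs s^\rho)$ at infinity, then $\set{u>0}$ has at most $\max(1,2\rho)$ connected
components.}

\begin{prop}\label{prop:majorant}
Let $V_0$ be a disk centered at $a_0$, let $\la$ be holomorphic on $V_0$ with
$\abs\la>1$, and let $u\geq0$ be a continuous function on $V_0\times\C$ such that
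$$u(a,\la(a)s)=d\,u(a,s).$$
Assume that $u(a_0,\cdot)$ is subharmonic and not identically zero. Then every
sufficiently small disk $V$ around $a_0$ has the following property. If $R$ is a connected
Riemann surface and $(a,s):R\to V\times\C^*$ is a holomorphic map with $u(a,s)\equiv0$,
then there is a harmonic function $E$ on $R$ such that
$$(\log\abs s)^2\leq E.$$
\end{prop}

\begin{proof}
By the functional equation, $u(a_0,\cdot)$ vanishes at $0$ and has polynomial growth. So
$\set{u(a_0,\cdot)>0}$ has finitely many components, and they are permuted by
multiplication by $\la(a_0)$. Hence for some $n\geq1$ this set contains a path from a point
$s_0$ to $\la(a_0)^ns_0$. Write this path as $\exp(\omega_0\,\ell(\tau))$,
$0\leq\tau\leq1$, where $\omega_0$ is a logarithm of $\la(a_0)^n$ and
$\ell(1)=\ell(0)+1$. Let $\omega(a)$ be the holomorphic logarithm of $\la(a)^n$ with
$\omega(a_0)=\omega_0$, and let $\Gamma=\ell([0,1])+\Z$.

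If $V\Subset V_0$ is small enough, then
\begin{equation}\label{eq:wall}
u\big(a,e^{\omega(a)\sigma}\big)>0\quad\text{for all }a\in V,\ \sigma\in\Gamma.
\end{equation}
Indeed this holds on $\ell([0,1])$ by continuity, and on its translates by the functional
equation. The periodic curve $\Gamma$ lies in a strip $\set{\abs{\Im\sigma}\leq A}$, and
it separates $\set{\Im\sigma>A}$ from $\set{\Im\sigma<-A}$. Since $\Re\omega>0$, the
function $\nu=\Im(2\pi i/\omega)$ is bounded on $V$, and bounded from below by some
$\nu_0>0$.

Now let $(a,s):R\to V\times\C^*$ be as in the statement. On the universal cover of $R$,
choose a logarithm $S$ of $s$ and put
$$\sigma=S/\omega(a),\qquad \theta=\Im\sigma/\nu(a).$$
By \eqref{eq:wall}, for every integer $j$ the function $(S-2\pi ij)/\omega(a)$ omits
$\Gamma$. Its imaginary part is $\nu(a)(\theta-j)$. By connectedness, $\theta$ cannot take
both a value greater than $j+A/\nu_0$ and a value smaller than $j-A/\nu_0$. As $j$ is
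arbitrary, the oscillation of $\theta$ is at most $1+2A/\nu_0$.

A deck transformation adds some $2\pi ij$ to $S$, hence adds $j$ to $\theta$, so $j=0$.
Thus $\sigma$ is a holomorphic function on $R$, and $\abs{\Im\sigma}\leq A'$ for some
constant $A'$. We conclude that
$$(\log\abs s)^2\leq\abs{\omega(a)}^2\abs\sigma^2\leq C\big(\Re(\sigma^2)+2A'^2\big),$$
and the right hand side is harmonic.
\end{proof}

\subsection{Approaching a given parameter}
The majorant will be used through the following Phragm\'en--Lindel\"of type statement.

\begin{lem}\label{lem:pl}
Let $R$ be a connected Riemann surface, $a:R\to\D\setminus\set0$ a non-constant
holomorphic map, and $E\geq0$ a harmonic function on $R$. Assume that the sets
$$\set{\delta\leq\abs a\leq1-\delta,\ E\leq M}$$
are compact for all $\delta,M>0$. Then there is a sequence in $R$ along which $a\to0$ and
$E=O(\log(1/\abs a))$.
\end{lem}

\begin{proof}
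The function $g=\log(1/\abs a)$ is positive and harmonic. Fix $\zeta_0\in R$ and
$\kappa>0$ such that $v=g-\kappa E$ is positive at $\zeta_0$. Since $R$ is not compact,
the maximum principle shows that the closed set $F=\set{v\geq v(\zeta_0)}$ is not compact.
On $F$ we have $g\geq v(\zeta_0)>0$ and $E\leq g/\kappa$. By the compactness assumption,
$g$ is unbounded on $F$, and the result follows.
\end{proof}

\begin{prop}\label{prop:dense}
If $R$ is a branch over a regular set $U$, then $a(R)$ is dense in $U$.
\end{prop}

\begin{proof}
Let $a_0\in U$ belong to the closure of $a(R)$. Apply Proposition~\ref{prop:majorant} to
$G_a^+(\varphi_a(s))$ with the multiplier $\la$, and to $G^-_a(\psi_a(t))$ with the
multiplier $1/\mu$. We get a disk $V\Subset U$ around $a_0$ and, on a component $R'$ of
$a^{-1}(V)$, a harmonic function
$$E\geq(\log\abs s)^2+(\log\abs t)^2.$$
Since $(a,s,t)$ is proper, $(a,E):R'\to V\times[0,\infty)$ is proper. If
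$w\in V\setminus a(R')$, we identify $(V,w)$ with $(\D,0)$, and Lemma~\ref{lem:pl} shows
that $w$ is in the closure of $a(R')$. So the closure of $a(R)$ in $U$ contains $V$. It is
thus open and closed in $U$.
\end{proof}

\section{Resonant sinks}\label{sec:res}

In this section we prove Theorem~\ref{theo:barrier}. Throughout, the Jacobian is a
constant $B$ with $\abs B<1$, so that the second eigenvalue at $q$ is $\mu'=B/\mu$.

\subsection{Normal form}\label{subs:normal}
Let $a_0$ be a parameter at which $\mu^k=\mu'$, with $k\geq2$; then $q(a_0)$ is a sink.
{\em Assume that $\mu$ is a local coordinate on $\La$ at $a_0$.} Then
$$\e=\mu^k-\mu'$$
is a local coordinate centered at $a_0$, because $d\e/d\mu=(k+1)\mu^{k-1}$ at this point.

By the Poincar\'e--Dulac Theorem with parameters, for $a$ near $a_0$ there is a
biholomorphism $\Theta_a$ from $\C^2$ onto the basin of $q(a)$, depending holomorphically
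on $a$, such that
\begin{equation}\label{eq:normal}
f_a\circ\Theta_a=\Theta_a\circ N_a,\qquad N_a(X,Y)=(\mu'X+\gamma Y^k,\ \mu Y),
\end{equation}
where $\gamma=\gamma(a)$ is holomorphic. Let us recall why (see \cite[Appendix]{rr} for a
single map). The only resonant monomial at $a_0$ is $Y^k$ in the first coordinate. So for
any $j$ there are polynomial local coordinates $T_a$ at $q(a)$, holomorphic in $a$, which
conjugate $f_a$ to $N_a$ up to terms of order $j$. We have
\begin{equation}\label{eq:Nn}
N_a^{-n}(X,Y)=(\mu'^{-n}X+\gamma_nY^k,\ \mu^{-n}Y),\qquad\abs{\gamma_n}\leq C^n,
\end{equation}
so for large $j$ the sequence $N_a^{-n}\circ T_a\circ f_a^n$ converges, uniformly in $a$,
and its limit is $\Theta_a^{-1}$.

We normalize $\partial_Y\Theta_a(0)$ to be the chosen eigenvector of $\mu$. For $\e\neq0$,
uniqueness in Lemma~\ref{lem:poincare} gives
\begin{equation}\label{eq:weak}
\psi_a(t)=\Theta_a\Big(\frac{\gamma}{\e}\,t^k,\ t\Big).
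\end{equation}
In other words, the eigencurve has the equation $\e X=\gamma Y^k$. On the set defined by
this equation, also for $\e=0$, $N_a$ acts by $(X,Y)\mapsto(\mu^kX,\mu Y)$. We say that the
resonance $a_0$ is {\em effective} if $\gamma(a_0)\neq0$. If it is not effective, then by
\eqref{eq:weak} the family $\psi_a$ extends holomorphically to $a_0$.

\subsection{Effective resonances destroy tangencies}

\begin{prop}\label{prop:destroy}
Let $a_0$ be an effective resonance, at which $\mu$ is a local coordinate and
$\abs{\la}>1$. If $U$ is a regular set containing a punctured neighborhood of $a_0$, then
there is no tangential branch over $U$.
\end{prop}

\begin{proof}
Suppose that $R$ is a tangential branch. Let $V$ be a small round disk around $a_0$ in the
coordinate $\e$, on the closure of which $\gamma\neq0$. By Proposition~\ref{prop:dense},
$a^{-1}(V)\subset R$ is not empty; let $R'$ be one of its components. On $R'$ we have
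$\varphi_a(s)=\Theta_a(X,Y)$, with $Y=t$ and $X=\gamma t^k/\e\neq0$. Put
$$L=\big\vert\log\abs s\big\vert+\big\vert\log\abs X\big\vert.$$

\medskip
\noindent{\em The connection can be kept short.} Consider the continuous function
$$u(a,X)=\min\set{G_a^-(\Theta_a(X,Y)):\ Y^k=\e X/\gamma}.$$
It satisfies $u(a,\mu^{-k}X)=d\,u(a,X)$. Moreover
$u(a_0,X)=G^-_{a_0}(\Theta_{a_0}(X,0))$ is subharmonic, and it is not identically zero
because $X\mapsto\Theta_{a_0}(X,0)$ is a non-constant entire curve in $K^+_{a_0}$. On $R'$
we have $u(a,X)=0$ and $G_a^+(\varphi_a(s))=0$. If $V$ was chosen small enough, two
applications of Proposition~\ref{prop:majorant} yield a harmonic function $E\geq L^2$ on
$R'$.

When $a$ stays in a compact subset of $V\setminus\set{a_0}$ and $E$ is bounded, $s$ and $t$
stay in a compact subset of $\C^*$. So Lemma~\ref{lem:pl} applies, and gives a sequence in
$R'$ along which
\begin{equation}\label{eq:short}
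\e\to0\quad\text{and}\quad L=O\big(\sqrt{\log(1/\abs\e)}\big).
\end{equation}

\medskip
\noindent{\em The unstable manifold moves slowly.} We now regard
$(X,Y)=\Theta_a^{-1}(\varphi_a(s))$ as a holomorphic function of two independent variables
$(\e,s)$, on the open set where $\varphi_a(s)$ lies in the basin of $q(a)$. We claim that
at the points of $R'$,
\begin{equation}\label{eq:speed}
\abs{\partial_\e X}+\abs{\partial_\e Y}\leq C^{L+1}.
\end{equation}
Indeed, given such a point, there is an integer $n\leq C(L+1)$ such that
$\abs{\la^{-n}s}\leq1$ and $N_a^n(X,Y)=(\mu^{kn}X,\mu^nY)$ lies in the unit bidisk. Near
this point we have
$$(X,Y)=N_a^{-n}\circ\Theta_a^{-1}\circ f_a^{2n}\circ\varphi_a(\la^{-n}s).$$
Let us apply the chain rule, including $\e$ among the variables of each factor. The
$\e$-derivative of $\la^{-n}s$ is $O(n)$. The derivatives of $\varphi_a$ on $\overline\D$
and of $\Theta_a^{-1}$ on $\Theta_a(\overline\D^2)$ are uniformly bounded. Each of the $2n$
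factors $f_a$ is evaluated at a point of $K_a$, so its derivative is uniformly bounded as
well. Finally, by \eqref{eq:Nn} and the Cauchy estimates, the derivative of $N_a^{-n}$ on
the unit bidisk is $O(C^n)$. This proves \eqref{eq:speed}.

\medskip
\noindent{\em Conclusion.} Let $\Phi(\e,s)=\e X-\gamma Y^k$. On $R'$ we have $\Phi=0$, and
also $\partial_s\Phi=0$ since the branch is tangential. Differentiating the first identity
along $R'$, and using that $\e$ is not constant there, we obtain $\partial_\e\Phi=0$ on
$R'$, that is,
$$X=-\e\,\partial_\e X+\frac{d\gamma}{d\e}\,Y^k+k\gamma Y^{k-1}\partial_\e Y.$$
Now $\abs Y^k\leq C\abs\e e^L$ and $(k-1)/k\geq1/2$. Hence by \eqref{eq:speed},
$$e^{-L}\leq\abs X\leq C^{L+1}\abs\e^{1/2}.$$
This is incompatible with \eqref{eq:short}.
\end{proof}

\subsection{Existence of effective resonances}

\begin{prop}\label{prop:exist}
Let $a_1\in\La$ be a parameter at which $\abs\mu=1$ and $d\mu\neq0$. Then every
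neighborhood of $a_1$ contains an effective resonance.
\end{prop}

\begin{proof}
Take $\mu$ as the parameter, ranging in a small disk $\Delta$ centered on the unit circle,
and suppose that $\Delta$ contains no effective resonance. We may assume that
$\abs{\mu'}<\min(1,\abs\mu)$ on $\overline\Delta$. Choose affine coordinates $(x,y)$,
depending holomorphically on $\mu$, in which $q=0$ and
$$f=(f_1,f_2)=(\mu x,\mu'y)+O(\norm{(x,y)}^2).$$
Consider the formal invariant graph $y=h(x)=\sum_{n\geq2}h_n(\mu)x^n$, defined by
\begin{equation}\label{eq:graph}
h\big(f_1(x,h(x))\big)=f_2(x,h(x)).
\end{equation}
This equation expresses $(\mu^n-\mu')h_n$ as a polynomial in $h_2,\ldots,h_{n-1}$ and the
coefficients of $f$. So $h_n$ is meromorphic on $\Delta$, and its poles can only be
resonances. When $\abs\mu\neq1$ and $\mu$ is not resonant, the graph of $h$ is the germ of
the eigencurve of $\mu$. We have seen that the latter extends holomorphically to every
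non-effective resonance. Therefore {\em all the $h_n$ are holomorphic on $\Delta$}.

Let us estimate them. If $\abs\mu\neq1$ and $\mu$ is not resonant, apply
Lemma~\ref{lem:poincare} with $e=(1,0)$. By \eqref{eq:size} and Rouch\'e's Theorem, the
first coordinate of $\psi$ takes each value $x$ with $\abs x<r/2$ exactly once in
$\set{\abs t<r}$. So $h$ is holomorphic and bounded by 1 on $\set{\abs x<r/2}$, and
\begin{equation}\label{eq:hn}
\frac1n\log\abs{h_n(\mu)}\leq C+\log\frac1{\eta(\mu)}.
\end{equation}
Put $\rho=\log\abs\mu$ and $\beta=\log(1/\abs B)>0$. Comparing moduli, for $n\geq2$ we get
$$\abs{\mu^n-\mu}\geq\kappa\abs\rho\quad\text{and}\quad
\abs{\mu^n-\mu'}\geq\kappa\min\big(1,\abs{(n+1)\rho+\beta}\big),$$
hence by \eqref{eq:eta}
$$\eta(\mu)\geq\kappa\abs\rho\,\dist(\beta/\rho,\Z).$$
The change of variable $w=\beta/\rho$, for which $\abs{d\rho}=\beta\abs{dw}/w^2$, shows
that $\log\dist(\beta/\rho,\Z)$ is integrable near $\rho=0$. Thus the right hand side of
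\eqref{eq:hn}, which is defined almost everywhere, is integrable for the area measure on
$\Delta$. The left hand side is subharmonic, or identically $-\infty$. By the sub-mean
value inequality, $\abs{h_n}\leq C^n$ on the concentric disk $\Delta'$ of half the radius.

It follows that for some $\delta>0$, $h$ is holomorphic in
$(\mu,x)\in\Delta'\times\set{\abs x<\delta}$. By \eqref{eq:graph}, near the origin $f$
preserves the graph $\Sigma_\mu$ of $h$ and acts on it by a holomorphic family of maps
$g_\mu(x)=\mu x+O(x^2)$. Let $\mu_0\in\Delta'$ be a root of unity, of order $j$. The
function $g_{\mu_0}^j(x)-x$ has a multiple zero at $0$. It does not vanish identically,
since $f^j$ has finitely many fixed points. For $\mu$ close to $\mu_0$ with $\abs\mu>1$ the
zero at the origin is simple, so by Hurwitz' Theorem there is another one nearby. Thus
$\Sigma_\mu$ contains a periodic point different from $q$.

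On the other hand, for such $\mu$ the point $q$ is a saddle, and $\Sigma_\mu$ has the same
germ at $q$ as its local unstable manifold. By Lemma~\ref{lem:maximal},
$\Sigma_\mu\subset W^u(q)$. This is a contradiction, since $q$ is the only periodic point
of $W^u(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:barrier}]
We may assume that $\mu$ is not constant, so $\La$ is not compact. Let $\la$ be the
unstable eigenvalue of $p$, and let $D$ be the component of $\set{\abs\mu<1}$ over which
the persistent tangency occurs. The resonances of $\mu$ form a closed discrete subset $Z$
of $D$, so $U=D\setminus Z$ is regular, and there is a tangential branch over $U$.

Suppose that $D\neq\La$. Near a boundary point of $D$, in a suitable coordinate $w$ we
have $\mu=e^{i\vartheta}\exp(w^j)$ with $\vartheta$ real, and $D$ contains one of the
sectors where $\Re(w^j)<0$. Choosing a point on an edge of this sector, we obtain
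$a_1\in\partial D$ at which $\abs\mu=1$ and $d\mu\neq0$, and such that $D$ coincides with
$\set{\abs\mu<1}$ near $a_1$. By Proposition~\ref{prop:exist}, $D$ contains an effective
resonance at which $\mu$ is a local coordinate. This contradicts
Proposition~\ref{prop:destroy}.
\end{proof}

\section{Proof of the main theorems on H\'enon lines}\label{sec:proof}

\subsection{Large parameters}
The following is the classical horseshoe estimate (compare Devaney and Nitecki \cite{dn}),
in the form that we need.

\begin{lem}\label{lem:horseshoe}
Let $(f_c)$ be a H\'enon line. If $\abs c$ is large enough, there is no non-zero tangent
vector $v$ at a point of $K_c$ such that $(Df_c^n\,v)_{n\in\Z}$ is bounded.
\end{lem}

\begin{proof}
Extend the data $P_i$, $\alpha_i$, $b_i$ in \eqref{eq:line} periodically to $i\in\Z$. A
point of $K_c$ gives a bounded sequence $(x_n)_{n\in\Z}$ satisfying
$$x_{n+1}=P_n(x_n)+\alpha_nc-b_nx_{n-1}.$$
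If $M=\sup\abs{x_n}$, then $M^2\leq C(1+M+\abs c)$, so $M=O(\abs c^{1/2})$ as $c\to\infty$.
Returning to the equation we get $\abs{P_n(x_n)}\geq\kappa\abs c$ for large $\abs c$. Hence
$\abs{x_n}$ and $\abs{P_n'(x_n)}$ tend to infinity with $c$, uniformly in $n$ and in the
orbit. A vector $v$ as in the statement would give a non-zero bounded solution of
$$P_n'(x_n)\,\xi_n=\xi_{n+1}+b_n\xi_{n-1}.$$
This is impossible as soon as $\abs{P_n'(x_n)}\geq2(1+\abs{b_n})$ for all $n$.
\end{proof}

\subsection{Transversality}

\begin{proof}[Proof of Theorems \ref{theo:main} and \ref{theo:cons}]
After exchanging the two coordinates, $(f_c^{-1})$ is again a H\'enon line. So we may
assume that $\abs b\leq1$. For $N\geq1$, consider the affine algebraic set of tuples
$(c,p,\la,q,\mu)$, where $p$, $q$ are fixed points of $f_c^N$ and $\la$, $\mu$ are
eigenvalues of $Df_c^N$ at $p$, $q$ respectively. By \S\ref{subs:green} its projection to
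the $c$-line is proper with finite fibers. Near a tuple where $p$ and $q$ are saddles, it
is a graph over $c$.

Thus any tangency between $W^u(p)$ and $W^s(q)$ is described by the following data: an
integer $N$; the normalization $\mathcal X$ of a one-dimensional component of the above
set; a component $U_0$ of the open subset of $\mathcal X$ where $p$, $q$ are saddles and
$\abs\la>1>\abs\mu$; a branch $R$ over $U_0$ for the family $(f_c^N)$; and a zero of
$\det(\varphi_a'(s),\psi_a'(t))$ on $R$. There are countably many choices for
$(N,\mathcal X,U_0,R)$, and on a non-tangential branch the determinant has countably many
zeros. So it is enough to exclude that $R$ is tangential.

Suppose that it is, and let $\La$ be the component of
$\set{\abs\la>1}\subset\mathcal X$ containing $U_0$. The Jacobian of $f_c^N$ is $B=b^N$,
with $\abs B\leq1$, so $p$ is a saddle over all of $\La$. We claim that $\abs\mu<1$ on
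$\La$. If $\abs b<1$ this is Theorem~\ref{theo:barrier}. In the situation of
Theorem~\ref{theo:cons}, $p$ and $q$ belong to the same cycle of $f_c$ near the initial
parameter, so $\la\mu=B$ identically on $\mathcal X$, and the claim is clear.

The set $Z\subset\La$ where $\mu$ is resonant is closed and discrete (it is empty if $\mu$
is constant, or if $\abs B=1$). So $U=\La\setminus Z$ is regular and contains $U_0$, and
there is a tangential branch over $U$. By Proposition~\ref{prop:dense} its projection is
dense in $U$.

By the maximum principle applied to $\la$, the set $\La$ is not relatively compact in
$\mathcal X$. Therefore $c$ is unbounded on $\La$, and we find parameters with arbitrarily
large $\abs c$ at which the curves $\varphi_a$ and $\psi_a$ are tangent, at a point of
$K_c$. Since $\abs\la>1>\abs\mu$, a common tangent vector tends to $0$ under both forward
and backward iteration. This contradicts Lemma~\ref{lem:horseshoe}.
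\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:ks}]
By Lemma~\ref{lem:horseshoe}, for large $\abs c$ no periodic point has an eigenvalue of
modulus 1. So none of the algebraic functions of $c$ given by the eigenvalues at fixed
points of $f_c^N$ is a constant of modulus 1. The parameters with a non-hyperbolic periodic
point are thus contained in a countable union of points and real analytic arcs. Together
with Theorem~\ref{theo:main}, this gives (i).

In the real case, since $\abs b\neq1$, a non-hyperbolic periodic point in $\R^2$ has an
eigenvalue equal to $\pm1$. For each period this occurs for only finitely many $c$. A
tangency between real stable and unstable manifolds is also a tangency between the complex
ones, and intersections involving a sink or a source are automatically transverse. So (ii)
follows from Theorem~\ref{theo:main} as well.
\end{proof}

\begin{rmk}\label{rmk:cons}
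If $\abs b=1$, the same argument excludes a persistent tangency between two distinct
cycles whenever $c$ is unbounded on $U_0$. When $U_0$ is relatively compact in
$\mathcal X$ it gives no information, because there are no sinks, hence no resonances, in
the region $\set{\abs\mu<1}$.
\end{rmk}

\subsection{Consequences for homoclinic bifurcations}
In a dissipative H\'enon line, non-persistence assumptions on tangencies can now be
dropped. Recall from \cite{dl} that the {\em bifurcation locus} of a family is the
complement of the largest open set over which no periodic point changes type.

\begin{cor}
Let $(f_c)$ be a H\'enon line with $\abs b<1$, and let $\mathcal T\subset\C$ be the
countable set of parameters with a homoclinic tangency.
\begin{enumerate}[{\rm (i)}]
\item The parameters with a quadratic homoclinic tangency, unfolding with non-zero speed
with respect to $c$, are dense in $\mathcal T$.
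\item If $\abs b<d^{-2}$, the bifurcation locus of the line is the closure of $\mathcal T$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{theo:main} no tangency is persistent. Dujardin \cite{duj} proved that in a
holomorphic family of dissipative polynomial automorphisms of constant dynamical degree, a
parameter with a non-persistent homoclinic tangency can be approximated by parameters with
a quadratic one, unfolding with non-zero speed. This gives (i). Dujardin and Lyubich
\cite{dl} proved that in a dissipative family all tangencies occurring outside the
bifurcation locus are persistent, and that parameters with homoclinic tangencies are dense
in the bifurcation locus when the Jacobian has modulus less than $d^{-2}$. This gives (ii).
\end{proof}

\end{document}
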